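# An intrinsic Jones index for Hilbert C\*-bimodules and its equivalence with conjugation

Claude

*Autonomous unpublished manuscript*

## Abstract

We attach numbers $\lambda_k(X)\le k$ and an index $I_0[X]$ to every right Hilbert bimodule $X$ over a pair of C\*-algebras. Their definition uses neither a left inner product nor a conditional expectation. We prove that the bidual of $X$ has a conjugate if and only if $\lambda_k(X)<k$ for a single $k$. In that case $I_0[X]$ is the square of the minimal dimension, and the minimum is attained. Consequently the Pimsner–Popa inequalities in the theorem of Kajiwara, Pinzari and Watatani can be replaced by this one condition, and the W\*-part of their theorem acquires a converse.

An example shows that the left inner product cannot be dispensed with if the conjugate is to be taken in the C\*-category, even for a Frobenius bimodule which is free of rank two on both sides.

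## Introduction

Let $X$ be a right Hilbert $A$–$B$ bimodule with nondegenerate left action $\phi$. The main theorem of Kajiwara, Pinzari and Watatani [KPW, Theorems 4.4 and 4.14] has two parts. The first says that $X$ has a conjugate, in the sense of Longo and Roberts [LR], in the C\*-category $\mathcal H$ of right Hilbert bimodules exactly when it carries a left inner product of finite index. The second says that a left inner product of finite *numerical* index yields a conjugate in the weak completion $\mathcal H^w$ of that category.

In both statements the index belongs to an additional structure, the left inner product, which has to be found first. The second statement is moreover only a sufficient condition. Clare, Crisp and Higson [CCH] later identified finite numerical index with the existence of a local adjoint, and deduced that induction of Hilbert space representations then has an adjoint functor. For von Neumann algebras, conjugates correspond to conditional expectations of finite index; see [BDH], [BaDH], [GL]. These criteria again ask for an inner product or an expectation. Likewise, the formulas of [PP] and [GJL], which relate the index to entropy, start from a given expectation.

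We use only the order structure. Let $\lambda_k(X)$ be the best constant such that any $k$ positive compact operators $T_i$ on $X$ can be majorized by operators $\phi(a_i)$, with $a_i$ positive in the unitization of $A$ and
$$\Big\|\sum_{i=1}^k a_i\Big\|\le\lambda_k(X)\,\Big\|\sum_{i=1}^k T_i\Big\| .$$
The $a_i$ may depend on the family $(T_i)$ in any way. Scalars give the trivial bound $\lambda_k(X)\le k$. Equality means that there are $k$ states of $\mathcal K(X)$ which agree on $A$ and are as nearly orthogonal as we please (Prop. 1.2). The *intrinsic index* $I_0[X]$ is the supremum of these constants over all $k$ and all matrix amplifications.

Say that $X$ has a *weak conjugate* if its bidual has a conjugate among self-dual bimodules. Our main result (Theorem 4.3) is that, for arbitrary $A$, $B$ and $X$,
$$X\text{ has a weak conjugate}\iff I_0[X]<\infty\iff \lambda_k(X)<k\ \text{ for some }k,$$
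and that $I_0[X]$ is then the least value of $\|R\|^2\|\overline R\|^2$ over the solutions of the conjugate equations. Thus either $\lambda_k(X)=k$ for all $k$, or the sequence $\lambda_k(X)$ is bounded.

For bi-Hilbertian bimodules this gives the converse of the second part of the theorem of [KPW]. It also replaces the Pimsner–Popa inequalities in the first part by the condition $\lambda_k(X)<k$ (Cor. 4.4). As a further application, weak conjugates survive near inclusions with any constant smaller than $1$ (Cor. 4.5).

One would like to remove the left inner product from the C\*-part as well, assuming finite generation on both sides instead. Example 5.2 shows that the resulting statement is false.

The main difficulty is to produce a conditional expectation from the nonlinear hypothesis $\lambda_k<k$. This is done in Section 2. The last step there is an argument of Haagerup on self-polar forms (see [Pi2, Chapter 23] and the appendix of [BMO]), which we reproduce in the form needed. The use of row and column norms in such questions goes back to Pisier [Pi1]. To reach the hypothesis of Haagerup's argument we adapt random binning from information theory, a variance estimate for reversible Markov chains, and Carleman's quenching functions. Section 3 proves the Pimsner–Popa inequality and finds its best constant, Section 4 treats the conjugate equations, and Section 5 contains examples.

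## 1. The intrinsic index

Bimodules are nonzero, with nondegenerate left action, and inclusions $N\subset M$ of von Neumann algebras are unital. We write $Z(N)$ for the centre, $\tilde A$ for $A$ with a unit adjoined, and $\theta_{x,y}$ for the operator $z\mapsto x(y|z)_B$. Standard facts on von Neumann algebras and modular theory are taken from [T].

We shall use Ky Fan's lemma in the following form. Let $\mathcal F$ be a convex set of upper semicontinuous concave real functions on a compact convex set. If each member of $\mathcal F$ has a nonnegative maximum, then all members are nonnegative at some common point.

**1.1 Definition.** For a right Hilbert $A$–$B$ bimodule $X$, let $\lambda_k(X)$ be the infimum of the numbers $\lambda$ with the following property: whenever $T_1,\dots,T_k\in\mathcal K(X)_+$ and $\sum T_i\le1$, there are $a_i\in\tilde A_+$ with $T_i\le\phi(a_i)$ and $\sum a_i\le\lambda$. Regard $X^n$ as an $M_n(A)$–$B$ bimodule, and put
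$$\lambda(X)=\sup_k\lambda_k(X),\qquad I_0[X]=\sup_n\lambda(X^n).$$

Similarly, $\lambda_k(N,M)$ is the least $\lambda$ such that any $x_1,\dots,x_k\in M_+$ with $\sum x_i\le1$ are majorized by elements $y_i\in N$ with $\sum y_i\le\lambda$. The least value exists by weak\* compactness. Put $\lambda(N,M)=\sup_k\lambda_k(N,M)$ and $I_0(N,M)=\sup_n\lambda(M_n(N),M_n(M))$.

**1.2 Proposition.** *Let $M=\mathcal K(X)''$ be the enveloping von Neumann algebra and let $N=\phi''(A'')$. Then*
$$\lambda_k(X)=\lambda_k(N,M)=\sup\sum_{i=1}^k\omega_i(x_i),$$
*where $x_i\in M_+$, $\sum x_i\le1$, and the $\omega_i$ are normal states of $M$ with a common restriction to $N$. In particular $I_0[X]=I_0(N,M)$.*

*Proof.* Call the supremum $\mu$. If $x_i\le y_i\in N$, then $\sum\omega_i(x_i)\le\omega_1(\sum y_i)$. So $\mu\le\lambda_k(N,M)$, and this holds for every inclusion.

By Kaplansky's theorem the column $(x_i^{1/2})$ is a strong limit of contractive columns $(S_i)$ over $\mathcal K(X)$. Majorizing the $S_i^*S_i$ and taking weak\* cluster points gives $\lambda_k(N,M)\le\lambda_k(X)$.

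Now let $0<\lambda<\lambda_k(X)$. For suitable $T_i$ as in the definition, the real affine space
$$\Big\{\Big((\phi(a_i)-T_i)_i,\ (a_i)_i,\ \lambda-\sum a_i\Big):\ a_i=a_i^*\in\tilde A\Big\}$$
misses the positive cone of $\mathcal L(X)^k\oplus\tilde A^k\oplus\tilde A$, which has interior points. Hence some nonzero positive functional $((\omega_i),(\rho_i),\psi)$ is nonpositive on this affine space. This means
$$\omega_i\circ\phi+\rho_i=\psi,\qquad \sum\omega_i(T_i)\ge\lambda\psi(1).$$
Thus $\psi\ne0$, and we may assume $\psi(1)=1$.

Let $\omega_i'$ be the normal extension to $M$ of $\omega_i|_{\mathcal K(X)}$. Then $\omega_i'\le\omega_i$ on $\mathcal L(X)_+$, so $\omega_i'\circ\phi\le\psi$ on $A_+$. Since $N$ is isomorphic to a direct summand of $A''$, one normal state $\psi'$ of $N$ dominates all the $\omega_i'|_N$. Adding to $\omega_i'$ a positive normal extension of $\psi'-\omega_i'|_N$, we obtain $\mu\ge\lambda$. ∎

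We shall study inclusions such that
$$\lambda_k(N,M)<k\quad\text{for some }k.\tag{$*$}$$
When the inclusion is understood we write $\lambda_k$.

**1.3 Lemma.**

1. *If $e$ is a nonzero projection in $N$ or in $N'\cap M$, then $\lambda_k(eNe,eMe)\le\lambda_k(N,M)$.*
2. *$\lambda_{kl}\le\lambda_k\lambda_l$. Hence $(*)$ implies $\inf_k\lambda_k/k=0$.*
3. *Under $(*)$, every state of $M$ which is normal on $N$ is normal. In particular every conditional expectation of $M$ onto $N$ is normal.*

*Proof.* (1) Compress the $y_i$ by $e$.

(2) Given $x_{ij}\ge0$ with sum at most $1$, choose invertible $y_i\in N$ with $\sum_jx_{ij}\le y_i$ and $\sum y_i\le\lambda_k+\varepsilon$. Then choose $y_{ij}\in N$ with $y_i^{-1/2}x_{ij}y_i^{-1/2}\le y_{ij}$ and $\sum_jy_{ij}\le\lambda_l$. The elements $y_i^{1/2}y_{ij}y_i^{1/2}$ majorize the $x_{ij}$, and their sum is at most $(\lambda_k+\varepsilon)\lambda_l$.

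(3) Otherwise, taking a singular part, we find a singular state $\omega$ with $\psi=\omega|_N$ normal. Fix $\varepsilon>0$ and put $p_1=1$. Suppose that $p_j$ is a projection with $\omega(p_j)=1$. Then $\omega$ is a weak\* limit of normal states supported in $p_j$, whose restrictions converge weakly to $\psi$ in $N_*$. By convexity, some normal state $\omega_j$ supported in $p_j$ satisfies $\|\omega_j|_N-\psi\|<\varepsilon$. By singularity there is a projection $p_{j+1}\le p_j$ with $\omega(p_{j+1})=1$ and $\omega_j(p_{j+1})<\varepsilon$.

Majorize the projections $p_j-p_{j+1}$, $j\le k$, by $y_j\in N$ with $\sum y_j\le\lambda_k$. Then
$$k(1-\varepsilon)\le\sum\omega_j(y_j)\le\lambda_k+k\varepsilon\lambda_k .$$
So $\lambda_k=k$ for all $k$, a contradiction. ∎

## 2. Existence of conditional expectations

Throughout this section $N\subset M$ satisfies $(*)$.

### Rows and columns

We first pass to families of arbitrary size, at the price of a small error.

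**2.1 Lemma.** *For each $\delta\in(0,1)$ there is a constant $C$ with the following property. If $x_1,\dots,x_m\in M$, $0\le x_i\le1$ and $\sum x_i\le S$ for a number $S>0$, then there are $y_i\in N_+$ with $x_i\le y_i+\delta$ and $\sum y_i\le CS$.*

*Proof.* If $S\le\delta$, take $y_i=0$. So, after replacing $C$ by $C/\delta$, it suffices to treat $S\ge1$. Put $\eta=\delta/24$, choose $k$ with $\lambda_k\le\eta k$, and put $p=\eta/(kS)$.

Let $\ell_1,\dots,\ell_m$ be independent random labels in $\{0,\dots,k\}$, taking each nonzero value with probability $p$. Set
$$G=\sum_{\ell_i\neq0}x_i,\qquad g=(1+G)^{-1},\qquad X_l=\sum_{\ell_i=l}gx_ig\quad(1\le l\le k).$$
Then $\mathbb EG\le\eta$ and $\sum X_l\le1$. For every outcome choose $Y_l\in N$ with $X_l\le Y_l$ and $\sum Y_l\le\eta k$. Define
$$w_i=\frac1k\sum_{l=1}^k\mathbb E[Y_l\mid\ell_i=l]\ \ge\ \mathbb E[gx_ig\mid\ell_i\ne0].$$

Let $G_i$ be the part of $G$ coming from the indices other than $i$, and let $h=(1+x_i)^{-1}$. When $\ell_i\ne0$ we have $0\le h-g\le1$ and $h-g=hG_ih-hG_igG_ih\le hG_ih$. Therefore
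$$\tfrac14x_i\le hx_ih\le2gx_ig+2(h-g)^2\le2gx_ig+2hG_ih .$$
As $G_i$ is independent of $\ell_i$, this gives $x_i\le8w_i+8\eta$.

Put $z_{il}=\mathbb E[Y_l\mid\ell_i=l]-\mathbb EY_l$. For fixed $l$, the variables $f_i=(1_{\{\ell_i=l\}}-p)/\sqrt{p(1-p)}$ are orthonormal, and $z_{il}=\sqrt{(1-p)/p}\;\mathbb E[f_iY_l]$. Expanding $\mathbb E\big(Y_l-\sum_if_i\,\mathbb E[f_iY_l]\big)^2\ge0$ yields Bessel's inequality
$$\sum_iz_{il}^2\le p^{-1}\,\mathbb EY_l^2\le k^2/p .$$
By operator convexity of the square, the averages $z_i=k^{-1}\sum_lz_{il}$ also satisfy $\sum z_i^2\le k^2/p$. Finally
$$w_i\le z_i+\eta\le z_i^2/(4\eta)+2\eta .$$
So $y_i=2z_i^2/\eta$ has the required properties, with $C=2k^3/\eta^2$. ∎

For a finite tuple $b=(b_j)$ put $\|b\|_r=\|\sum b_jb_j^*\|^{1/2}$ and $\|b\|_c=\|\sum b_j^*b_j\|^{1/2}$.

**2.2 Lemma.** *Let $N$ be properly infinite. For every $\delta>0$ there is $\varepsilon>0$ such that the following holds for all $n$. If $b\in N^n$, $\|b\|_r\le1$, and $b=r+d$ in $M^n$ with $\|r\|_r,\|d\|_c\le\varepsilon$, then $b=r'+d'$ in $N^n$ with $\|r'\|_r,\|d'\|_c\le\delta$.*

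*Proof.* The inclusion $M_n(N)\subset M_n(M)$ is isomorphic to $N\subset M$. So Lemma 2.1 applies to it, with an error $\delta_1$ and a constant $C=C(\delta_1)$ independent of $n$.

Regard tuples as rows and write $\operatorname{Tr}Z=\sum_jZ_{jj}\in M$ for $Z\in M_n(M)$. For $\varepsilon\le1$, the matrix $P=d^*d$ satisfies $P\le4$ and $\operatorname{Tr}P\le\varepsilon^2$. Let $W$ run over the $n^2$ Weyl unitaries of $M_n(\mathbb C)$, so that $\sum_WWPW^*=n\operatorname{Tr}P\otimes1$. Apply Lemma 2.1 to the elements $WPW^*/4$, with $S=n\varepsilon^2/4$, obtaining $y_W$. Then $Y=4n^{-2}\sum_WW^*y_WW\in M_n(N)_+$ satisfies
$$P\le Y+4\delta_1,\qquad \operatorname{Tr}Y=4n^{-2}\operatorname{Tr}\sum_Wy_W\le C\varepsilon^2 .$$

Hence $b^*b\le2P+2r^*r\le2Y+\gamma$, where $\gamma=8\delta_1+2\varepsilon^2$. Put
$$r'=\gamma\,b(2Y+\gamma)^{-1},\qquad d'=2bY(2Y+\gamma)^{-1}.$$
Then $r'^*r'\le\gamma$ and $d'^*d'\le2Y$. So $\|r'\|_r^2\le\gamma$ and $\|d'\|_c^2\le2C\varepsilon^2$. Choose first $\delta_1$ and then $\varepsilon$ small. ∎

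### Self-polar forms

Following Pusz and Woronowicz [PW], for a state $\omega$ of $M$, a tuple $b$ in $M$ and $t>0$, put
$$Q^\omega_t(b)=\inf_{b=r+d}\sum_j\big(\omega(r_jr_j^*)+t\,\omega(d_j^*d_j)\big),\qquad s_\omega(b)=\frac1\pi\int_0^\infty Q_t^\omega(b)\,t^{-3/2}\,dt .$$
For a state of $N$ the decompositions are taken in $N$.

The quantity $Q_t^\omega(b)$ is concave and weak\* upper semicontinuous in $\omega$. It is concave and increasing in $t$, and at most $\min(1,t)\sum\|b_j\|^2$. Riemann sums therefore approximate $s_\omega(b)$ uniformly in $\omega$, so $s_\omega(b)$ is concave and upper semicontinuous in $\omega$ too.

Suppose that $\omega$ is faithful and normal, with vector $\xi\in L^2(M)_+$ and modular operator $\Delta$. Since $\xi x=\Delta^{1/2}x\xi$ and $M\xi$ is a core for $\Delta^{1/2}$, minimizing by the spectral theorem gives
$$Q_t^\omega(b)=\sum_j\langle t(t+\Delta)^{-1}\xi b_j,\xi b_j\rangle .\tag{2.1}$$
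Consequently
$$s_\omega(b)=\sum_j\langle b_j\xi b_j^*,\xi\rangle,\qquad Q_1^\omega(b)\le\tfrac12s_\omega(b).\tag{2.2}$$
These two relations hold for every normal state. Indeed, if $e$ is its support, no term changes when $M$ and $b$ are replaced by $eMe$ and $ebe$.

Let $|b|_M$ be the supremum of $s_\omega(b)^{1/2}$ over the normal states of $M$. This is a seminorm, invariant under automorphisms and bounded by $(\sum\|b_j\|^2)^{1/2}$. For tuples in $N$ we have $|b|_M\le|b|_N$.

If the entries of $a$ are self-adjoint, then $T_a\xi=\sum a_j\xi a_j$ defines a self-adjoint operator on $L^2(M)$ which preserves the positive cone. Its norm is thus the supremum of $\langle T_a\xi,\xi\rangle$ over positive unit vectors, that is, $\|T_a\|=|a|_M^2$. Hence the tuple $a^{(n)}$ of all words $a_J=a_{j_1}\cdots a_{j_n}$ satisfies
$$|a^{(n)}|_M\le|a|_M^n .\tag{2.3}$$

**2.3 Lemma** (cf. [Pi1]). *If $|b|_M\le\varepsilon$, then $b=r+d$ in $M$ with $\|r\|_r,\|d\|_c\le\varepsilon$.*

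*Proof.* Let $f$ be a normal functional on the space of tuples, with norms $\alpha$ and $\beta$ relative to $\|\cdot\|_r$ and $\|\cdot\|_c$. Polar decomposition provides normal states $\omega_1,\omega_2$ with
$$|f(r)|\le\alpha\,\omega_1\Big(\sum r_jr_j^*\Big)^{1/2},\qquad|f(d)|\le\beta\,\omega_2\Big(\sum d_j^*d_j\Big)^{1/2}.$$
With $\omega=(\omega_1+\omega_2)/2$, relation (2.2) gives
$$|f(b)|\le(\alpha+\beta)\big(2Q_1^\omega(b)\big)^{1/2}\le(\alpha+\beta)\varepsilon.$$
So $b$ cannot be separated from the weak\* compact convex set of sums $r+d$ as in the statement. ∎

**2.4 Proposition.** *If $N$ is properly infinite and $\sigma$-finite, then $|a|_M=|a|_N$ for every tuple $a$ of self-adjoint elements of $N$.*

*Proof.* Suppose that some such tuple $a^0$ has $|a^0|_M<|a^0|_N=1$. For each even $n$ we construct a tuple $c$ in $N$ and a state $\psi$ of $N$ such that, as $n\to\infty$,
$$\|c\|_r\le1,\qquad|c|_M\to0,\qquad Q_1^\psi(c)\to\tfrac12 .\tag{2.4}$$
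This is impossible, since by Lemmas 2.3 and 2.2 the first two relations force $Q_1^\psi(c)\to0$. Below, $C$ denotes constants independent of $n$.

*The state.* Let $\delta=n^{-2}$ and let $T^0=T_{a^0}$ act on $L^2(N)$. There are cyclic and separating unit vectors $\xi_0\ge0$ with $\|T^0\xi_0-\xi_0\|$ arbitrarily small. The vector $\xi'=\delta(1+\delta-T^0)^{-1}\xi_0$ dominates a positive multiple of $\xi_0$, and
$$T^0\xi'\le(1+\delta)\xi',\qquad\|\xi'-\xi_0\|\le\delta^{-1}\|T^0\xi_0-\xi_0\| .$$
Put $a=(1+\delta)^{-1/2}a^0$ and $\xi=\xi'/\|\xi'\|$. For a suitable choice of $\xi_0$,
$$T_a\xi\le\xi,\qquad\langle T_a\xi,\xi\rangle\ge1-n^{-2}.$$
Let $\psi$ be the faithful normal state given by $\xi$, with modular operator $\Delta$ and modular group $\sigma$.

In Haagerup's $L^p$ spaces write $\xi=h^{1/2}$. The inequality $\sum a_jh^{1/2}a_j\le h^{1/2}$ gives a tuple $b$ in $N$ with $\|b\|_r\le1$ and $a_jh^{1/4}=h^{1/4}b_j$. Since $\Delta^{1/4}y\xi=h^{1/4}yh^{1/4}$, we have $a_J\Delta^{1/4}\subset\Delta^{1/4}b_J$ for every word $J$. By the three lines theorem, $\sigma_t(a_J)$ extends to a bounded weakly continuous function on the strip $0\le\operatorname{Im}z\le\frac14$, holomorphic inside, with $\sigma_{t+i/4}(a_J)=\sigma_t(b_J)$.

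As $a_j=a_j^*$, reflection extends $\sigma_z(a_j)$ to $|\operatorname{Im}z|\le\frac14$, with bound $\max(1,\|a_j^0\|)$. Cauchy's estimate gives $\|\sigma_t(a_j)-a_j\|\le C|t|$. Hence there are $\eta>0$ and $\rho<1$, independent of $n$, such that
$$|\sigma_t(a)|_M\le\rho\quad(|t|\le\eta),\qquad|\sigma_t(a)|_M\le|a|_N\le1\quad(t\in\mathbb R).\tag{2.5}$$

*The modular spectrum of long words.* Consider the vector $\zeta=(\xi b_J)_J=(h^{1/4}a_Jh^{1/4})_J$, indexed by the words of length $n$, and let $\Delta$ act diagonally. The operator $T_t\chi=\sum_j\sigma_t(a_j)\chi a_j$ on $L^2(N)$ is self-adjoint, and
$$\langle\Delta^{it}\zeta,\zeta\rangle=\langle T_t^n\xi,\xi\rangle,$$
$$\langle T_t\xi,\xi\rangle=\langle T_a\xi,\xi\rangle-\tfrac12s_\psi(\sigma_t(a)-a)\ge1-n^{-2}-Ct^2 .$$
For even $n$ we have $x^n\ge1+n(x-1)$ on all of $\mathbb R$. Therefore
$$1-\tfrac1n\le\|\zeta\|^2\le1,\qquad\|\Delta^{it}\zeta-\zeta\|^2\le\tfrac2n+Cnt^2 .\tag{2.6}$$
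Since $\langle\Delta^{it}\zeta,\zeta\rangle$ is real, the spectral measure of $\log\Delta$ at $\zeta$ is symmetric. Hence
$$\langle(1+\Delta)^{-1}\zeta,\zeta\rangle=\tfrac12\|\zeta\|^2 .\tag{2.7}$$

*The tuple $c$.* For $0<\kappa<2\pi$ the function $u(z)=z-\kappa^{-1}\tanh\kappa z$ is holomorphic near the strip $|\operatorname{Im}z|\le\frac14$, and its imaginary part is bounded there. It is real on $\mathbb R$, it is $O(z^3)$ at $0$, and
$$\operatorname{Im}u(t-\tfrac i4)=-\frac14+\frac{\sin(\kappa/2)}{\kappa\,(\cosh2\kappa t+\cos(\kappa/2))}.$$
Fix $\kappa$ so close to $2\pi$ that this is at most $-\frac18$ for $|t|\ge\eta$. Put $L=n^{3/4}$ and
$$f(z)=\frac{1-\cos Lz}{\pi Lz^2}\;e^{-2iLu(z)} .$$
On the real line $|f|$ is the Fejér kernel, of integral $1$. On the line $\operatorname{Im}z=-\frac14$ the modulus of the first factor has integral at most $8e^{L/4}/L$. Thus
$$\int_{|t|\ge\eta}|f(t-\tfrac i4)|\,dt\le\frac8L,\qquad\int_{|t|\le\eta}|f(t-\tfrac i4)|\,dt\le8e^{CL}.$$

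Define
$$c=\int f(t)\,\sigma_t(b^{(n)})\,dt=\int f(t-\tfrac i4)\,\sigma_t(a^{(n)})\,dt ,$$
where the two integrals agree by Cauchy's theorem. The first shows that $\|c\|_r\le1$. The second, together with (2.3) and (2.5), gives
$$|c|_M\le8/L+8e^{CL}\rho^n\longrightarrow0 .$$
Finally $\xi c=\int f(t)\Delta^{it}\zeta\,dt$, so
$$\|\xi c-\zeta\|\le\int\frac{1-\cos s}{\pi s^2}\Big(|e^{-2iLu(s/L)}-1|+\|\Delta^{is/L}\zeta-\zeta\|\Big)ds .$$
This tends to $0$ by (2.6) and dominated convergence, because $n/L^2\to0$. Now (2.1) and (2.7) give $Q_1^\psi(c)\to\frac12$, which completes (2.4). ∎

### Construction of the expectation

**2.5 Lemma.** *Let $\psi$ be a faithful normal state of $N$, with modular group $\sigma$. Suppose that a state $\omega$ of $M$ extends $\psi$ and satisfies $\omega(xd)=\omega(\sigma_i(d)x)$ for all $x\in M$ and all entire $d\in N$. Then there is a conditional expectation of $M$ onto $N$.*

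*Proof.* Let $\xi\in L^2(N)_+$ represent $\psi$. The formula
$$\langle E(x)y\xi,z\xi\rangle=\omega(z^*xy),\qquad y,z\in N,$$
defines a unital positive map $E:M\to B(L^2(N))$ which is the identity on $N$. For entire $d$, the operators $R_d:y\xi\mapsto yd\xi$ are bounded and generate $N'$, and $R_d^*z\xi=z\sigma_i(d)^*\xi$. The hypothesis gives $E(x)R_d=R_dE(x)$. So $E(M)\subset N$. ∎

**2.6 Theorem.** *If $N$ is properly infinite, or has a faithful normal tracial state, then there is a normal conditional expectation of $M$ onto $N$.*

*Proof.* Normality is automatic by Lemma 1.3(3).

Let $\tau$ be a faithful normal tracial state of $N$. By Lemma 1.3(3) its state extensions form a weakly compact convex subset of $M_*$. The unitary group of $N$ acts on it by affine isometries. The Ryll-Nardzewski theorem gives a fixed point, to which Lemma 2.5 applies.

Next let $N$ be properly infinite, with a faithful normal state $\psi$. The functions $\omega\mapsto s_\omega(a)-s_\psi(a)$, where $a$ is a tuple of self-adjoint elements of $N$, form a convex cone. By Prop. 2.4 and Ky Fan's lemma, some state $\omega$ of $M$ satisfies $s_\omega(y)\ge s_\psi(y)$ for all self-adjoint $y\in N$.

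Splitting $y$ into scalar multiples of itself shows that $s_\omega(y)\le\omega(y^2)$. Thus, for real $\varepsilon$,
$$\omega((1+\varepsilon y)^2)\ge s_\psi(1+\varepsilon y)\ge1+2\varepsilon\psi(y),$$
whence $\omega|_N=\psi$. It follows that $Q_t^\omega(y)\le Q_t^\psi(y)$ for all $t$. Both sides are continuous in $t$ and their integrals satisfy the opposite inequality, so $Q_1^\omega(y)=Q_1^\psi(y)$.

Take $v=v^*\in N$ entire, and put $d=\sigma_{-i/2}(v)$ and $r=\sigma_i(d)=d^*$. The KMS identity $\psi(rx^*)=\psi(x^*d)$, $x\in N$, says that the pair $(r,d)$ realizes the infimum $Q_1^\psi(r+d)$. Since $r+d$ is self-adjoint, the same pair realizes $Q_1^\omega(r+d)$. Its first variation in $M$ must vanish, so $\omega(rx^*)=\omega(x^*d)$ for all $x\in M$. These elements $d$ span the entire elements of $N$, and Lemma 2.5 applies.

A general properly infinite $N$ has an increasing net of properly infinite $\sigma$-finite projections $e$ with limit $1$. By Lemma 1.3(1) and the preceding case there are expectations $E_e:eMe\to eNe$. A pointwise weak\* cluster point of the maps $x\mapsto E_e(exe)$ is an expectation onto $N$. ∎

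## 3. The Pimsner–Popa inequality

A *majorant* for $N\subset M$ is an $N$-bimodule map $F:M\to N$ with $F(x)\ge x$ for all $x\in M_+$. Let $K(N,M)$ be the infimum of $\|F(1)\|$ over all majorants. Since $F(1)$ is central in $N$ and $F(1)\ge1$, the map $F(1)^{-1}F$ is a conditional expectation. So $K(N,M)$ is the infimum of the constants $K$ for which some expectation $E$ satisfies the Pimsner–Popa inequality $KE(x)\ge x$ on $M_+$. Clearly $\lambda(N,M)\le K(N,M)$.

### Finiteness of the index

Suppose that an automorphism $\alpha$ of $M$ fixes $N$ pointwise, and let $f\in M$ be a nonzero projection. An element of $N$ which majorizes $\alpha^l(f)$ also majorizes $f$. Hence
$$k\le\lambda_k\,\Big\|\sum_{l=0}^{k-1}\alpha^l(f)\Big\| .\tag{3.1}$$

Call an inclusion *reduced* if $N'\cap M=Z(N)=Z(M)$. This property passes to corners by projections $e\in N$, because $(eNe)'\cap eMe=(N'\cap M)e$. In a reduced inclusion every normal expectation is faithful, since its support lies in $N'\cap M\subset N$.

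**3.1 Lemma.** *If $\lambda_k(N,M)<k$, there is a partition of unity into at most $k^2$ projections $r\in N'\cap M$ such that each $Nr\subset rMr$ is reduced. Moreover $K(N,M)\le k^4\max_rK(Nr,rMr)$.*

*Proof.* Let $D$ be maximal abelian in $N'\cap M$, and let $Z\subset D$ be either $Z(N)$ or $Z(M)$. For a projection $p\in D$ let $z(p)$ be the least projection of $Z$ above $p$.

We claim that $D$ contains no nonzero orthogonal projections $p_1,\dots,p_k$ with $z(p_1)\ge\dots\ge z(p_k)$. After cutting by $z=z(p_k)$ we may assume that all these supports equal $z$.

If $Z=Z(N)$, multiplication by $p_i$ is an isomorphism of $Nz$ onto $Np_i$. So every element of $N$ above $p_i$ is above $z$, which forces $\lambda_k=k$.

If $Z=Z(M)$, there are nonzero matrix units $e_{ij}\in M$ with $e_{ii}\le p_i$. Put
$$f=\frac1k\sum_{i,j}e_{ij},\qquad u=\sum_j\exp(2\pi\sqrt{-1}\,j/k)\,p_j+1-\sum_jp_j.$$
The projections $u^lfu^{-l}$, $0\le l<k$, are orthogonal, contradicting (3.1). This proves the claim.

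Call $p$ *simple* if $Dp=Zp$. If $p$ is not simple, it has a subprojection $q\in D$ with $z(q)z(p-q)\ne0$. Cut both $q$ and $p-q$ by this product, keep the first piece, and repeat with the second. By the claim this process must stop. So every nonzero projection of $D$ majorizes a nonzero simple one. A sum of simple projections with orthogonal supports is simple, so by maximality every projection majorizes a simple one with the same support.

Choose successively a simple $p_i\le1-\sum_{j<i}p_j$ with the same support as $1-\sum_{j<i}p_j$. The claim gives $p_k=0$. Hence $1$ is a sum of fewer than $k$ simple projections.

Let $r$ run over the common refinement of the two partitions obtained for $Z(N)$ and $Z(M)$. Then $Dr=Z(N)r=Z(M)r$. This algebra is both central and maximal abelian in $(Nr)'\cap rMr$, so it is all of it.

Finally let $F_r$ be majorants for these inclusions, $s$ in number. Lift $F_r(rxr)\in Nr$ to an element $\tilde F_r(x)$ of the direct summand of $N$ isomorphic to $Nr$. Then $F=s\sum_r\tilde F_r$ is an $N$-bimodule map with $F(x)\ge s\sum_rrxr\ge x$ for $x\ge0$, and $\|F(1)\|\le s^2\max_r\|F_r(r)\|$. ∎

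**3.2 Lemma.** *If $N\subset M$ is reduced, $N$ is semifinite and $\lambda_k<k$, then $K(N,M)\le k^2/(k-\lambda_k)$.*

*Proof.* The projections $e\in N$ which are finite and $\sigma$-finite increase to $1$. Taking a cluster point as in Theorem 2.6, we may therefore assume that $N$ has a faithful normal tracial state $\tau$. Let $E$ be the expectation of Theorem 2.6, which is faithful, and write $\tau$ also for $\tau\circ E$.

We first show that $\tau$ is a trace on $M$. Let $\alpha=\sigma^\tau_t$, which fixes $N$ pointwise. If a power of $\alpha$ is inner on a central summand of $M$, it is trivial there, because the implementing unitary commutes with $N$.

We use a theorem of Connes [C, Theorem 1.2.1]: if $\beta$ is a properly outer automorphism of a $\sigma$-finite von Neumann algebra, then every nonzero projection majorizes nonzero projections $f$ with $\|f\beta(f)\|$ arbitrarily small. Suppose that $\alpha,\dots,\alpha^{k-1}$ were all properly outer on some nonzero central summand. Applying the theorem $k-1$ times would make the norm in (3.1) arbitrarily close to $1$, a contradiction. Hence $\alpha^{k!}=\mathrm{id}$. As $t$ is arbitrary, $\sigma^\tau$ is trivial.

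Now let $p\in M$ be a nonzero projection, $h=E(p)$ and $\varepsilon=\|h\|$. The support of $h$ majorizes $p$. Cutting by it and renormalizing $\tau$, we may assume that this support is $1$. Then $x=h^{-1/2}ph^{-1/2}\in L^1(M,\tau)_+$ satisfies $E(x)=1$. Its support $f$ is equivalent to $p$, so $\tau(f)\le\varepsilon$.

For $g\in M_+$, the weakly closed convex hull of $\{u^*gu:u\in\mathcal U(N)\}$ contains an element $g_0$ of $N'\cap M\subset N$, namely its element of least $2$-norm. Therefore
$$\inf_u\tau(uxu^*g)\le\tau(xg_0)=\tau(g).$$
We can thus choose $u_1,\dots,u_k\in\mathcal U(N)$ successively so that the states $\omega_i=\tau(u_ixu_i^*\,\cdot\,)$ and the projections $g_i=\bigvee_{j<i}u_jfu_j^*$ satisfy $\omega_i(g_i)\le k\varepsilon$. We have $\omega_i|_N=\tau$ and $\omega_i(g_{i+1})=1$. Consequently
$$\lambda_k\ge\sum_{i=1}^k\omega_i(g_{i+1}-g_i)\ge k-k^2\varepsilon .$$

So $\|E(p)\|\ge\varepsilon_0:=(k-\lambda_k)/k^2$ for all nonzero projections $p$. By the spectral theorem, $\|E(y)\|\ge\varepsilon_0\|y\|$ for $y\in M_+$. Applying this to $(E(y)+\delta)^{-1/2}y(E(y)+\delta)^{-1/2}$ and letting $\delta\to0$, as in [FK], we get $E(y)\ge\varepsilon_0y$. ∎

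**3.3 Theorem.** *For any inclusion of von Neumann algebras with $\lambda_k(N,M)<k$,*
$$K(N,M)\le\frac{k^{10}}{k-\lambda_k(N,M)} .$$

*Proof.* For semifinite $N$, Lemmas 3.1 and 3.2 give the bound $k^6/(k-\lambda_k)$. By Lemma 3.1 it suffices to prove this same bound for reduced inclusions. Splitting off a common central projection, we may assume that $N$ is of type III.

Theorem 2.6 gives a faithful normal expectation $E$. Let $\psi$ be a faithful normal semifinite weight on $N$. The modular group of $\psi\circ E$ extends that of $\psi$, so we obtain crossed products $\tilde N\subset\tilde M$ with $\tilde N$ semifinite. They are the fixed point algebras of an action of $\mathbb R$ on the inclusion
$$N\,\overline\otimes\,B(L^2(\mathbb R))\subset M\,\overline\otimes\,B(L^2(\mathbb R)),$$
which is isomorphic to $N\subset M$.

For $x_1,\dots,x_k\in\tilde M_+$ with sum at most $1$, consider the tuples $(y_i)$ in $N\,\overline\otimes\,B(L^2(\mathbb R))$ with $y_i\ge x_i$ and $\sum y_i\le\lambda_k(N,M)$. They form a nonempty invariant compact convex set, which contains a fixed point by the Markov–Kakutani theorem. So $\lambda_k(\tilde N,\tilde M)\le\lambda_k(N,M)$, and $K(\tilde N,\tilde M)\le k^6/(k-\lambda_k)$.

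Averaging the dual action with an invariant mean gives a conditional expectation $\Phi:\tilde M\to M$ with $\Phi(\tilde N)=N$. If $\tilde F$ is a majorant for $\tilde N\subset\tilde M$, then $\Phi\circ\tilde F|_M$ is one for $N\subset M$, of no larger norm. ∎

### The best constant

Two known results are needed.

- If a conditional expectation $E$ satisfies $KE(x)\ge x$ on $M_+$, then $K^2E-\mathrm{id}$ is completely positive [FK, Theorem 1].
- If $N\subset M$ has a faithful normal expectation, then the weak\* closed convex hull of $\{umu^*:u\in\mathcal U(N)\}$ meets $N'\cap M$ for every $m\in M$ [M]. See [Po] for the earlier work on finite index inclusions.

**3.4 Theorem.** *Assume $(*)$. Then $\lambda(N,M)$ is the least value of $\|F(1)\|$ over all majorants $F$. Likewise $I_0(N,M)$ is the least value over those majorants for which $F-\mathrm{id}$ is completely positive. Both values are finite and are attained by normal maps.*

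*Proof.* The lower bounds for $\|F(1)\|$ are immediate. Fix an expectation $E$ satisfying a Pimsner–Popa inequality (Theorem 3.3). It is faithful and normal, and $\lambda=\lambda(N,M)$ is finite. The set
$$\Omega=\{x\in M_+:E(x)\le1\}$$
is convex and weak\* compact. We claim that any $x_1,\dots,x_k\in\Omega$ have a common upper bound in $\lambda\Omega$.

If not, separate $(x_i)$ from the weak\* closed convex set $\{(m-t_i)_i:m\in\lambda\Omega,\ t_i\in M_+\}$. This gives positive normal functionals $\omega_i$ whose sum $\omega$ satisfies, after normalization,
$$\sup_\Omega\omega=1,\qquad\sum\omega_i(x_i)>\lambda .$$
Thus $\omega(m)\le\|E(m)\|$ on $M_+$, and Ky Fan's lemma gives a state $\psi$ of $N$ with $\omega\le\psi\circ E$. The singular part of $\psi$ vanishes on a net of projections of $N$ increasing to $1$. Compressing by these projections shows that we may replace $\psi$ by its normal part, with $\psi(1)\le1$. Cutting by the support of $\psi$, we may also assume that $\psi$ is faithful.

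Let $\xi\in L^2(M)_+$ represent $\psi\circ E$, and put $\beta(x,z)=\langle x\xi,\xi z\rangle$ for self-adjoint $x,z$. This form is nonnegative on $M_+\times M_+$. By the Radon–Nikodym theorem in the commutant, $\omega_i=\beta(\cdot,z_i)$ with $z_i\in M_+$ and $\sum z_i\le1$. For $y\in N_+$, Takesaki's theorem gives $\xi y\in\overline{N\xi}$, so that $\beta(x,y)=\beta(E(x),y)$. Choose $y_i\in N$ with $z_i\le y_i$ and $\sum y_i\le\lambda$. Then
$$\sum\omega_i(x_i)\le\sum\beta(x_i,y_i)=\sum\beta(E(x_i),y_i)\le\sum\psi(y_i)\le\lambda .$$
This contradiction proves the claim.

By compactness, the set of upper bounds of $\Omega$ lying in $\lambda\Omega$ is nonempty. It is weak\* closed, convex and invariant under conjugation by $\mathcal U(N)$. So it contains an element $m\in N'\cap M$, and $m\ge1$.

For $x\in M_+$ and $y=E(x)+\delta$ with $\delta>0$, we have $y^{-1/2}xy^{-1/2}\in\Omega$. Hence $x\le y^{1/2}my^{1/2}=m^{1/2}ym^{1/2}$. Letting $\delta\to0$ and replacing $x$ by $m^{1/2}xm^{1/2}$, we find that
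$$F(x)=E(m^{1/2}xm^{1/2})$$
is a normal majorant with $F(1)=E(m)\le\lambda$.

For the second assertion, apply this argument to $N\,\overline\otimes\,B(\ell^2)\subset M\,\overline\otimes\,B(\ell^2)$ and to $E\otimes\mathrm{id}$, which satisfies a Pimsner–Popa inequality by [FK]. Compressing to matrix corners and taking cluster points shows that the constant $\lambda$ of this inclusion is $I_0(N,M)$. Its relative commutant is $(N'\cap M)\otimes1$. So the majorant obtained has the form $F\otimes\mathrm{id}$, and $F-\mathrm{id}$ is completely positive. ∎

## 4. The intrinsic index and the conjugate equations

### Weak conjugates

Consider self-dual right Hilbert $B''$-modules with a unital normal left action of $A''$, as $A$ and $B$ vary. They form a tensor 2-W\*-category, whose tensor product is the self-dual completion of the usual one. Bounded module maps extend to self-dual completions and are adjointable there [Pa].

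A right Hilbert $A$–$B$ bimodule $X$ defines the object $X''$, the self-dual completion of $X\otimes_BB''$, and $\mathcal L(X'')=\mathcal K(X)''$. The category $\mathcal H^w$ of [KPW] is the full subcategory on the objects of this form.

**4.1 Definition.** A *weak conjugate* of $X$ is a self-dual $B''$–$A''$ bimodule $Y$ with bounded bimodule maps $R:B''\to Y\otimes X''$ and $\overline R:A''\to X''\otimes Y$ such that
$$(\overline R^*\otimes1)(1\otimes R)=1_{X''},\qquad(R^*\otimes1)(1\otimes\overline R)=1_Y .$$

A conjugate in $\mathcal H$ or in $\mathcal H^w$ is in particular a weak conjugate. Tensoring with a weak conjugate is a two-sided adjoint of the functor of induction by $X$ on Hilbert space representations.

### From finite index to conjugation

Let $N\subset M$ be as in Prop. 1.2. The next construction follows [KPW, Theorem 4.4].

**4.2 Lemma.** *Let $F$ be a normal majorant such that $F-\mathrm{id}$ is completely positive. Then $X$ has a weak conjugate with $\|R\|\le1$ and $\|\overline R\|^2\le\|F(1)\|$.*

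*Proof.* Identify $N$ with a direct summand of $A''$, so that $F$ is a completely positive $A''$-bimodule map into $A''$. Let $Y$ be the self-dual completion of the contragredient of $X''$ for the inner product $(\overline x|\overline y)=F(\theta_{x,y})$. The left action $b\overline x=\overline{xb^*}$ is a normal \*-representation of $B''$.

For $z=\sum x_i\otimes\overline{y_i}$ put $T_z=\sum\theta_{x_i,y_i}$. Then $(z|z')=F(T_z^*T_{z'})$. By the Schwarz inequality, $z\mapsto F(T_z)$ is a bimodule map of norm at most $\|F(1)\|^{1/2}$. Call it $\overline R^*$.

For $w=\sum\overline{x_i}\otimes y_i$, complete positivity of $F-\mathrm{id}$ gives
$$(w|w)=\sum_{i,j}(y_i|F(\theta_{x_i,x_j})y_j)\ge\Big(\sum_i(x_i|y_i)\Big)^*\sum_j(x_j|y_j).$$
So $R^*(\overline x\otimes y)=(x|y)$ defines a contractive bimodule map.

Let $e_\mu=\sum_{u\in u_\mu}\theta_{u,u}$ be a contractive approximate unit of $\mathcal K(X)$, with each $u_\mu$ finite [KPW, Prop. 1.9]. The net $z_\mu=\sum_{u\in u_\mu}u\otimes\overline u$ is bounded, and $(z_\mu|z)=F(e_\mu T_z)\to F(T_z)$. Hence $z_\mu\to\overline R(1)$ weak\*. Passing to the limit in
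$$(1\otimes R^*)(z_\mu\otimes x)=e_\mu x,\qquad(R^*\otimes1)(\overline x\otimes z_\mu)=\overline{e_\mu x},$$
we obtain the adjoint of the first conjugate equation, and the second. ∎

### The equivalence

**4.3 Theorem.** *Let $A$ and $B$ be arbitrary C\*-algebras and let $X$ be a right Hilbert $A$–$B$ bimodule. The following are equivalent.*

1. *$\lambda_k(X)<k$ for some $k$.*
2. *$I_0[X]<\infty$.*
3. *$X$ has a weak conjugate.*

*In this case*
$$I_0[X]=\min\|R\|^2\,\|\overline R\|^2,$$
*the minimum being taken over all weak conjugates. For every $k$ as in (1),*
$$I_0[X]^{1/2}\le\lambda(X)\le\frac{k^{10}}{k-\lambda_k(X)} .$$

*Proof.* That (2) implies (1) is trivial. If (1) holds, then Prop. 1.2, Theorem 3.4 and Lemma 4.2 give a weak conjugate with $\|R\|^2\|\overline R\|^2\le I_0[X]$.

Conversely, given a weak conjugate, put $F(T)=\|R\|^2\phi''(\overline R^*(T\otimes1)\overline R)\in N$. As in [KPW, Lemma 4.7], the first conjugate equation gives, for $T\in M_+$,
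$$T=(\overline R^*\otimes1)(T\otimes RR^*)(\overline R\otimes1)\le F(T).$$
The same computation applies to positive matrices over $M$. So $I_0[X]\le\|F(1)\|\le\|R\|^2\|\overline R\|^2$. This proves (2) and the formula for $I_0[X]$.

The last two estimates follow from Theorems 3.3 and 3.4 and from [FK, Theorem 1]. ∎

Recall from [KPW] that $X$ is *bi-Hilbertian* if it also has a left $A$-valued inner product which defines an equivalent norm and satisfies ${}_A(xb|y)={}_A(x|yb^*)$. It has *finite right numerical index* if $\|\sum{}_A(x_i|x_i)\|\le C\|\sum\theta_{x_i,x_i}\|$ for one constant $C$ and all finite families. The left numerical index is defined symmetrically, and *finite numerical index* means that both are finite.

We use two further results of that paper. A bi-Hilbertian bimodule of finite right numerical index has finite numerical index [KPW, Theorem 4.8]. It has *finite index* exactly when, in addition, $A$ acts by compact operators on $X_B$ and $B$ acts by compact operators on ${}_AX$ [KPW, Theorem 2.22].

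**4.4 Corollary.**

1. *For a bi-Hilbertian bimodule $X$, the following are equivalent: $X$ has finite numerical index; $X$ has a conjugate in $\mathcal H^w$; $\lambda_k(X)<k$ for some $k$.*
2. *A right Hilbert bimodule $X$ has a conjugate in $\mathcal H$ if and only if $\lambda_k(X)<k$ for some $k$ and $X$ has a bi-Hilbertian structure for which both actions are by compact operators. Every such structure is then of finite index.*

*Proof.* (1) The first condition implies the second by [KPW, Theorem 4.4], and the second implies the third by Theorem 4.3.

Assume the third, so that $\lambda(X)<\infty$. Choose $c$ with $\|{}_A(x|x)\|\le c\|(x|x)_B\|$ for all $x$. If $\sum\theta_{x_i,x_i}\le1$, there are invertible $a_i\in\tilde A_+$ with $\theta_{x_i,x_i}\le\phi(a_i)$ and $\sum a_i\le\lambda(X)+\varepsilon$. The vector $a_i^{-1/2}x_i$ has right norm at most $1$, so ${}_A(x_i|x_i)\le ca_i$. The right numerical index is therefore at most $c\lambda(X)$.

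(2) Combine (1) with the characterization of finite index just recalled and with [KPW, Theorems 4.4 and 4.14]. ∎

The next result needs the full strength of the criterion $\lambda_k<k$. Ino [I] studies perturbations of subalgebras when both are already known to have finite index.

**4.5 Corollary.** *Let $\phi_1$ and $\phi_2$ be nondegenerate left actions of $A_1$ and $A_2$ on the same Hilbert module, giving bimodules $X_1$ and $X_2$. Suppose that, for some $\gamma<1$, every contraction in $\phi_1(A_1)$ is within distance $\gamma$ of $\phi_2(A_2)$. If $X_1$ has a weak conjugate, then so does $X_2$.*

*Proof.* Suppose not. Let $N_1,N_2\subset M$ be the associated inclusions, fix $\delta>0$, and take $k\ge\lambda(X_1)/\delta^2$. Since $\lambda_k(X_2)=k$, there are normal states $\omega_1,\dots,\omega_k$ agreeing on $N_2$, and $x_i\in M_+$ with $\sum x_i\le1$ and $\omega_i(x_i)\ge1-\delta$. By Kaplansky's theorem, $\|(\omega_i-\omega_1)|_{N_1}\|\le2\gamma$.

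Choose $y_i\in N_1$ above $x_i$ with $\sum y_i\le\lambda(X_1)$, and let $e_i$ be the spectral projection of $y_i$ for $(\delta,\infty)$. Then
$$\omega_i(1-e_i)^{1/2}\le\|(1-e_i)x_i\|+\omega_i((1-x_i)^2)^{1/2}\le2\sqrt\delta .$$
Since $\sum e_i\le\lambda(X_1)/\delta$, some $i$ has $\omega_1(e_i)\le\delta$. For that $i$,
$$2\gamma\ge(\omega_i-\omega_1)(2e_i-1)\ge2(1-5\delta),$$
which is false for small $\delta$. ∎

For $\gamma=1$ the hypothesis is empty, so the range of $\gamma$ cannot be enlarged.

## 5. Examples

### Maps with finite fibres

**5.1 Example.** Let $\pi:T\to S$ be a continuous map of compact Hausdorff spaces, and regard $X=C(T)$ as a $C(S)$–$C(T)$ bimodule. Let $d\le\infty$ be the supremum of the cardinalities of the fibres. Then
$$\lambda_k(X)=\min(k,d),\qquad I_0[X]=d .$$

The lower bounds follow from Prop. 1.2, applied to point masses in a fibre. For the upper bounds let $d<\infty$, and take $g_1,\dots,g_k\in M_n(C(T))_+$ with $\sum g_i\le1$. For $s\in S$, the constant matrices $\varepsilon+\sum_{\pi(t)=s}g_i(t)$ majorize the $g_i$ on the preimage of a neighbourhood of $s$. Their sum is at most $d+k\varepsilon$. A partition of unity on $S$ completes the argument.

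Thus a weak conjugate exists exactly when the fibres have bounded cardinality. For surjective $\pi$, a left inner product of finite numerical index exists only if $\pi$ is also open; see [PT] and [CCH].

### A Frobenius bimodule without a C\*-conjugate

**5.2 Example.** Let $A=B=C([-1,1])$, and let $X=C([-1,1],\mathbb C^2)$ with its usual right inner product. Let $P_+$ and $P_-$ be rank one projections on $\mathbb C^2$ which are neither equal nor orthogonal. Put $P(t)=P_+$ for $t\ge0$ and $P(t)=P_-$ for $t<0$, and define
$$\phi(a)(t)=a(t)P(t)+a(-t)(1-P(t)).$$
This function is continuous at $0$, so $\phi$ is a unital left action. We show that:

1. $X$ has a conjugate in $\mathcal H^w$;
2. $X$ is free of rank two on both sides, and its two algebraic duals are isomorphic bimodules;
3. $X$ has no bi-Hilbertian structure, and hence no conjugate in $\mathcal H$.

(1) Replacing $P_-$ by $P_+$ gives a bimodule $X_0$ which is a direct sum of two imprimitivity bimodules, and so has a conjugate in $\mathcal H$. A unitary step function $u$ with $u(t)P(t)u(t)^*=P_+$ belongs to $M_2(B'')$. It defines an isomorphism of $X$ with $X_0$ in $\mathcal H^w$.

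(2) Define a left module map $W:A^2\to X$ by
$$(Wf)(t)=P(t)f(t)+(1-P(t))f(-t).$$
For $x\in X$ and $s\neq0$ put $x_1(s)=P(s)x(s)$ and $x_2(s)=(1-P(-s))x(-s)$. The equation $x=Wf$ means
$$P(s)f(s)=x_1(s),\qquad(1-P(-s))f(s)=x_2(s)\qquad(s\ne0).$$
The ranges of $P(s)$ and $1-P(-s)$ are distinct lines. So these equations are equivalent to $Qf(s)=x_2(s)-x_1(s)$, where $Q=1-P_+-P_-$. The matrix $Q$ is invertible, since $Q^2=1-(P_+-P_-)^2$. Moreover $x_2(s)-x_1(s)\to Qx(0)$ as $s\to0$. Thus $W$ is bijective.

For $x=Wf$ and $y=Wg$ define $[x,y](s)=\langle Qf(s),g(s)\rangle$. For $s\ne0$ this equals
$$\langle x_2(s),y_2(s)\rangle-\langle x_1(s),y_1(s)\rangle .$$
An element $b\in B$ multiplies $x_1(s)$ by $b(s)$ and $x_2(s)$ by $b(-s)$, so $[xb,y]=[x,yb^*]$. Since $Q$ is invertible, $\overline y\mapsto[\,\cdot\,,y]$ is a bimodule isomorphism of $\overline X\cong\operatorname{Hom}_B(X,B)$ onto $\operatorname{Hom}_A(X,A)$.

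(3) A left inner product must have the form ${}_A(Wf|Wg)(s)=\langle G(s)f(s),g(s)\rangle$, with $G$ continuous and positive. The identity ${}_A(xb|y)={}_A(x|yb^*)$ forces the two components $x_1(s)$ and $x_2(s)$ to be orthogonal for it when $s\ne0$. So $G(s)$ is a nonnegative combination of $P_+$ and $1-P_-$ for $s>0$, and of $P_-$ and $1-P_+$ for $s<0$. Hence
$$G(0)=\alpha P_++\beta(1-P_-)=\alpha'P_-+\beta'(1-P_+)$$
with nonnegative coefficients. Since $1,P_+,P_-$ are linearly independent, $\alpha+\beta'=\alpha'+\beta=0$. So $G(0)=0$. Functions $f$ concentrated near $0$ now show that the left and right norms cannot be equivalent.

Thus the left inner product in Cor. 4.4 cannot be replaced by finite generation, by projectivity, or by the existence of a two-sided algebraic adjoint. In particular, the comparison with algebraic adjunction in [CCH, §2.4] needs the inner product to be given in advance. Since $\|P_+-P_-\|$ can be arbitrarily small, the pair $X_0$, $X$ also shows that Cor. 4.5 fails for conjugates in $\mathcal H$.
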